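\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Csum}{C_{\mathrm{sum}}}

\begin{document}

\title{The Multiplexing Gain of MIMO Broadcast Channels with Optimally Quantized Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A downlink with $M$ transmit antennas and $M$ single-antenna mobiles is
considered under iid Rayleigh fading. Each mobile describes each realization
of its channel with $\alpha\log_2\mathrm{SNR}$ bits. With random vector
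quantization, zero-forcing has multiplexing gain $M\alpha/(M-1)$, and rate
splitting raises this to $1+\alpha$. In this paper the quantizers and the code
are both optimized. The optimal multiplexing gain is shown to equal
$1+(H_M-\frac12)\alpha$ for $\alpha\le 1/(M-1)$, where $H_M$ is the harmonic
number, and it is determined within a universal constant factor for all $M$ and
$\alpha$. For every fixed $\alpha>0$ it is asymptotic to
$\alpha\ln M/\ln\ln M$, so the loss of rate splitting is unbounded.
Nevertheless, no quantizer attains the full multiplexing gain with
$\alpha<M-1$.
\end{abstract}

\section{Introduction}

An access point (AP) with $M$ antennas can deliver $M$ parallel streams to $M$
single-antenna mobiles, provided that it knows their channels \cite{CS}. In a
frequency division duplexed system this knowledge is bought with uplink bits.
It is therefore natural to ask how much multiplexing gain a given number of
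bits can buy.

Jindal \cite{Jindal} answered this question for zero-forcing with random vector
quantization (RVQ). If each mobile feeds back $B=\alpha\log_2P$ bits at SNR
$P$, with $\alpha\le M-1$, the multiplexing gain is $M\alpha/(M-1)$. At
$\alpha=M-1$ the loss relative to zero-forcing with perfect channel state
information at the transmitter (CSIT) is at most one bit per mobile. Training
and noisy feedback were added in \cite{CJKR}.

The best multiplexing gain that we know of in this setting is $1+\alpha$. It is
achieved by rate splitting, which places a common stream on top of the
zero-forced streams \cite{YKGY,HWC,JC,PC}. Davoodi and Jafar \cite{DJ} proved
that rate splitting is optimal when the channel uncertainty is spread evenly
over all directions, as it is with RVQ. A quantizer may, however, spend its
bits unevenly. Their bound then gives only $1+(M-1)\alpha$, which matches rate
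splitting for $M=2$ but is trivial for all $\alpha\ge1$.

In this paper we study $d_M(\alpha)$, the largest multiplexing gain over
\emph{all} quantizers and \emph{all} codes. We prove the following, with
$H_M=1+\frac12+\dots+\frac1M$.
\begin{itemize}
\item At low feedback rates the optimum is exactly
\[
d_M(\alpha)=1+\left(H_M-\tfrac12\right)\alpha,
\qquad 0\le\alpha\le\frac1{M-1}.
\]
For every $M\ge3$ this improves both the earlier lower bound and the earlier
upper bound.
\item For all $M$ and $\alpha>0$, $d_M(\alpha)$ is within a factor of $12$ of
\begin{equation}\label{eq-phi}
\Phi_M(\alpha)\triangleq\min_{J=0,1,2,\dots}
\left\{J\alpha+M^{1/(J+1)}\right\}.
\end{equation}
For fixed $\alpha>0$ and $M\to\infty$, we have
$d_M(\alpha)\sim\alpha\ln M/\ln\ln M$. Thus any positive feedback slope
supports an arbitrarily large multiplexing gain in a large enough system.
\item The value $1+\alpha$ is strictly suboptimal for all $0<\alpha<M-2$. On
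the other hand, the slope $\alpha=M-1$ found in \cite{Jindal} is necessary for
the full multiplexing gain, whatever the quantizers and the code.
\end{itemize}
The reason for the improvement is that rate splitting uses the feedback of all
mobiles at one power level, and this earns $\alpha$ only once. If different
mobiles are protected from interference at different power levels, a part of
$\alpha$ is earned at each level.

Our upper bounds assume that the channel changes independently from symbol to
symbol, whereas the schemes work for fading blocks of any length. For $M\ge3$
and $1/(M-1)<\alpha<M-1$ we bound $d_M(\alpha)$ but do not find its exact
value.

Section \ref{sec-model} defines the model, and Section \ref{sec-background}
reviews earlier results and the ideas that we borrow. Section \ref{sec-schemes}
presents two transmission schemes. Section \ref{sec-analysis} gives the upper
bounds and proves the main theorems. A comparison and conclusions follow in
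Sections \ref{sec-comparison} and \ref{sec-conclusions}.

\section{System Model}\label{sec-model}

The AP has $M\ge2$ antennas and serves $M$ mobiles. In slot $t=1,\dots,n$,
mobile $k$ receives
\begin{equation}
y_{k,t}=\bh_{k,t}^\dagger\bx_t+z_{k,t}.
\end{equation}
The channels $\bh_{k,t}\sim\mathcal{CN}(0,\mathbf I_M)$ and the noises
$z_{k,t}\sim\mathcal{CN}(0,1)$ are all independent. The power constraint is
$E\sum_t\|\bx_t\|^2\le nP$. Each mobile has its own message, and the messages
are independent and uniform. All terminals share an independent random variable
$\omega$, which allows for random codebooks and for RVQ.

As in \cite{Jindal}, mobile $k$ knows $\bh_{k,t}$ and, at the start of the
slot, sends an index
\[
f_{k,t}=q_{k,t}(\bh_{k,t},\omega)
\]
to the AP without error. For each $\omega$ this index takes at most $2^B$
values. The measurable maps $q_{k,t}$ are otherwise arbitrary, and may depend
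on $P$ and $n$. The input $\bx_t$ is a function of the messages, $\omega$, and
the indices received so far. We assume, as in \cite{DJ}, that the CSIT is known
to all decoders. Thus mobile $k$ decodes from its own outputs, its own
channels, $\omega$, and all the indices.

Let $\Csum(P,B)$ be the supremum of the sum rates achievable with vanishing
error probability, over all quantizers and codes. The optimal multiplexing gain
is
\begin{equation}
d_M(\alpha)\triangleq\limsup_{P\to\infty}
\frac{\Csum(P,\alpha\log P)}{\log P}.
\end{equation}
All of our lower bounds hold for the $\liminf$ as well. They also hold when a
fading block contains several symbols, because a scheme can be run separately
on each position within the blocks.

Notation: $\log$ has base two, $[r]=\{1,\dots,r\}$, and $a^+=\max(a,0)$. The
first standard basis vector is $\be_1$.

\section{Background}\label{sec-background}

\subsection{Multiplexing Gain with Imperfect CSIT}

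Suppose that the AP knows the coefficients of mobile $k$ up to an error of
variance $P^{-\tau_k}$, and no better, where $1\ge\tau_1\ge\dots\ge\tau_M\ge0$.
Under a bounded density condition on the errors, the multiplexing gain is at
most $1+\tau_2+\dots+\tau_M$ \cite{DJ}, and rate splitting attains this value
\cite{JC,PC}. The case $\tau_k=0$ settled a conjecture of Lapidoth, Shamai and
Wigger \cite{LSW}. The need for an error variance of order $1/P$ at full
multiplexing gain had been shown earlier in \cite{CJS}.

RVQ corresponds to $\tau_k=\alpha/(M-1)$, which gives $1+\alpha$. A quantizer
that devotes all of its bits to one coefficient reaches accuracy $P^{-\alpha}$
in that coefficient, and setting $\tau_k=\alpha$ gives the bound
$1+(M-1)\alpha$. Switching off the unreported antennas leads to a channel with
more mobiles than antennas. Such channels were solved in \cite{PJC} when the
surplus mobiles provide no CSIT. In our schemes the CSIT of these mobiles is
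essential. The results of this subsection are used only for comparison.

\subsection{Earlier Techniques}

Our first scheme builds on a two-user scheme of Tandon, Jafar, Shamai and Poor
\cite{TJSP}; see also \cite{CE,HWC,RHC}. There a symbol is sent twice. Each
mobile decodes it in one slot and cancels it in the other. Messages addressed
to subsets of the mobiles were used with delayed CSIT by Maddah-Ali and Tse
\cite{MAT}. Our second scheme uses the monomial precoders of Cadambe and Jafar
\cite{CJ} within each power level, in the manner of the schemes for compound
broadcast channels \cite{GJW,MA}. What we add is the arrangement of subsets
that allows these gains to be collected at many power levels at once.

For the upper bounds we view a received signal as a projection of the codebook,
and a quantization cell as an exceptional set of directions. Lemma
\ref{lem-count} below is a multi-letter analogue, for decoders, of Falconer's
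estimate for such sets \cite{Falconer}. Its proof follows the idea of the
high-low frequency method \cite{GSW,GGGHMW}.

\subsection{Random Coding}

Both schemes divide time into frames of a fixed length. Every frame has a
\emph{type}, and the finitely many types are used cyclically. The data are
split into sub-messages with independent iid $\mathcal{CN}(0,1)$ codebooks, and
the input is linear in the code symbols of the current frame. A sub-message may
be decoded by several mobiles. It is assigned to one of them and is counted
once in the sum rate. We use the following standard fact.

\begin{lemma}\label{lem-decode}
Consider a sub-message whose codeword has $N$ symbols. Suppose that a mobile
selects a fraction of them tending in probability to $\theta$, using only the
types, its channels and the indices. Suppose that for each selected symbol $s$
it can form $s+\varepsilon$. Here $\varepsilon$ is a linear combination of the
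code symbols and noises of the same frame, with variance at most $cP^{-\tau}$
given the channels. Then the mobile can decode $N(\theta\tau\log P-O(1))$ bits
with vanishing error probability as $N\to\infty$.
\end{lemma}

\begin{IEEEproof}
Condition on the channels, and let $N'$ symbols be selected. The errors are
Gaussian and independent across frames. Their total energy is therefore at most
$2cP^{-\tau}N'$ with probability tending to one. An incorrect codeword is
independent of the estimates, and it lies within this squared distance of them
with probability at most
$(2cP^{-\tau}N')^{N'}/N'!\le(6cP^{-\tau})^{N'}$. The union bound completes the
proof.
\end{IEEEproof}

Since there are finitely many decoding steps, we may assume in each step that
the earlier ones were correct. A mobile can subtract a decoded sub-message
exactly, because it knows its own channel and the precoders.

\section{Layered Precoding with Finite Rate Feedback}\label{sec-schemes}

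\subsection{The Quantizer}

Mobile $k$ divides its output by the first entry of $\bh_k^\dagger$. Its
channel becomes a row vector $\bm\gamma_k=(\gamma_{k,1},\dots,\gamma_{k,M})$
with $\gamma_{k,1}=1$. Fix a large constant $A$. The quantizer $\cQ(m,\tau)$
clips the real and imaginary parts of $\gamma_{k,2},\dots,\gamma_{k,m}$ to
$[-A,A]$, and quantizes each of them uniformly with
$\lfloor P^{\tau/2}\rfloor$ levels. It meets the feedback constraint if
$(m-1)\tau\le\alpha$. We write $\hat\gamma_{k,a}$ for the quantized values and
set $\hat\gamma_{k,1}=1$.

Call $\bh_k$ \emph{regular} if its first entry has modulus at least $1/A$ and
$|\gamma_{k,a}|\le A$ for all $a$. For a regular channel the normalized noise
has power $O(1)$, and
\begin{equation}\label{eq-quant}
|\gamma_{k,a}-\hat\gamma_{k,a}|^2=O(P^{-\tau}),\qquad a\le m.
\end{equation}
Implied constants in this section may depend on every parameter except $P$. The
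inputs below have power $O(P)$, and we omit the constant factor that enforces
the power constraint. We first let $P\to\infty$ and then let $A\to\infty$.

\subsection{The Nested Scheme}

The idea is easiest to see for $M=3$ and $\alpha=1/2$. Two antennas and three
slots are used. Let $\bv_k$ be orthogonal to the quantized channel of mobile
$k$ in the current slot. In slot $i$, with $\{i,j,k\}=\{1,2,3\}$, the AP sends
\[
\sqrt P\,(a\be_1+u_i\bv_i)+P^{1/4}(p_{i,j}\bv_k+p_{i,k}\bv_j).
\]
The symbol $a$ is the same in all three slots. Mobile $i$ decodes it in slot
$i$, where everything else reaches it with power $O(\sqrt P)$. In each of the
other two slots it removes $a$, decodes and removes the symbol $u$, and decodes
its private symbol $p$. Ten symbols of $\frac12\log P$ bits are delivered in
three slots. The multiplexing gain is $5/3$, against $3/2$ for rate splitting.

\begin{lemma}\label{lem-nested}
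Let $2\le m\le M$. Let $\tau_m,\dots,\tau_M>0$ have sum at most one, with
$(m-1)\tau_m\le\alpha$ and with $\tau_r\le\alpha$ for $r>m$. Then
\[
d_M(\alpha)\ge1+(m-1)\tau_m+\sum_{r=m+1}^M\frac{\tau_r}{r}.
\]
\end{lemma}

\begin{IEEEproof}
A frame is a single slot, and its type is a permutation $\pi$ of the mobiles.
Let $S_r=\{\pi(1),\dots,\pi(r)\}$. For $r>m$, mobile $\pi(r)$ uses
$\cQ(2,\tau_r)$, and we set
$\bv_r=(-\hat\gamma_{\pi(r),2},1,0,\dots,0)^T$. The mobiles in $S_m$ use
$\cQ(m,\tau_m)$. Let $\bv_1,\dots,\bv_m$ be the columns of the adjugate of
$\hat{\bm\Gamma}=(\hat\gamma_{\pi(i),a})_{i,a\le m}$, padded with zeros. With
$P_r=P^{1-\sum_{j>r}\tau_j}$, the input is
\[
\bx=\sum_{r=m+1}^M\sqrt{P_r}\,(a_r\be_1+u_r\bv_r)
+\sqrt{P_m}\,a_m\be_1+\sqrt{P^{\tau_m}}\sum_{i=1}^mu_i\bv_i.
\]
The symbol $a_r$ is the next code symbol of a sub-message attached to the
\emph{set} $S_r$. All types with the same $S_r$ share this sub-message. The
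symbol $u_r$ belongs to a sub-message attached to the pair $(\pi,r)$.

Mobile $k$ forms estimates only in slots where its channel is regular,
$|\det\hat{\bm\Gamma}|\ge1/A$, and
$|\gamma_{k,2}-\hat\gamma_{j,2}|\ge1/A$ for all $j\ne k$. The unquantized
determinant and differences are nonzero almost surely. By (\ref{eq-quant}), the
fraction of slots discarded therefore vanishes as $P\to\infty$ and then
$A\to\infty$.

Decoding proceeds in stages $r=M,\dots,m$. We maintain the following property:
before stage $r$, mobile $k$ has removed all terms of index greater than $r$
from every slot in which $k\in S_r$. Let $r>m$. The terms of index less than
$r$, together with the noise, have power $O(P_rP^{-\tau_r})$.

If $k=\pi(r)$, then $|\bm\gamma_k\bv_r|^2=O(P^{-\tau_r})$, so mobile $k$
observes $a_r$ with error variance $O(P^{-\tau_r})$. Fix a set $S$ of size $r$
and a mobile $k\in S$. Among the types with $S_r=S$, a fraction $1/r$ have
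$\pi(r)=k$. By Lemma \ref{lem-decode}, every member of $S$ can decode the
sub-message of $S$ at a multiplexing gain of $\tau_r/r$ per code symbol.

Mobile $k$ next removes $a_r$ from the slots with $k\in S_{r-1}$. There
$|\bm\gamma_k\bv_r|\ge1/A$, so it decodes $u_r$ at multiplexing gain $\tau_r$
and removes it. This gives the property required for stage $r-1$.

In stage $m$, the members of $S_m$ decode and remove $a_m$ at multiplexing gain
$1-\sum_{r\ge m}\tau_r$. If this number is zero, $a_m$ is omitted. For
$i,j\le m$ we have
\[
\bm\gamma_{\pi(i)}\bv_j=1\{i=j\}\det\hat{\bm\Gamma}+O(P^{-\tau_m/2}).
\]
Hence mobile $\pi(i)$ decodes $u_i$ at multiplexing gain $\tau_m$. The total
per slot is
\[
\sum_{r>m}\left(\frac{\tau_r}r+\tau_r\right)+1-\sum_{r\ge m}\tau_r+m\tau_m,
\]
which is the stated value.
\end{IEEEproof}

The case $m=M$ is ordinary rate splitting.

\subsection{The Aligned Scheme}

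In the nested scheme a single mobile stops decoding at each of the upper power
levels. In the next scheme most of the remaining mobiles stop at each level,
and interference alignment protects them all.

\begin{lemma}\label{lem-aligned}
Let $\alpha>0$. Let $J,\lambda\ge1$, $G\ge2$ and $2\le m\le M$ be integers with
$(1+G\lambda)^J\le M$. Then
\[
d_M(\alpha)\ge\frac{\lambda}{\lambda+1}\cdot\frac{G}{G+m-1}\cdot
\min\{m,J\alpha\},
\]
and this is achieved with $m$ antennas.
\end{lemma}

\begin{IEEEproof}
Let $\rho=1+G\lambda$ and $\tau=\min\{1/J,\alpha/(m-1)\}$. We serve $\rho^J$
mobiles, all of which use $\cQ(m,\tau)$. A frame has $n_0$ slots, and its type
is a permutation of these mobiles.

\emph{Sub-messages.} For $0\le j\le J$, let $S_j$ consist of the first
$\rho^{J-j}$ mobiles in the permutation. For $j\ge1$, cut
$S_{j-1}\setminus S_j$ into $G$ consecutive groups $K_{j,1},\dots,K_{j,G}$,
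each of size $\lambda|S_j|$. Layer $j\in[J]$ has power $P_j=P^{1-(j-1)\tau}$
and carries $G$ streams. Stream $g$ takes its symbols from a sub-message
attached to the set $S_j\cup K_{j,g}$, which we call its \emph{label}. All
types in which a label occurs share its sub-message. Among these types, by
symmetry, each member of the label belongs to the group rather than to $S_j$ in
a fraction $\lambda/(\lambda+1)$.

\emph{Precoders.} Consider the $D_j=(G-1)(m-1)\lambda|S_j|$ variables
$\gamma_{k,a}$ with $2\le a\le m$ and with $k$ in a group of layer $j$ other
than $K_{j,g}$. Let $\mathcal M_{j,g}$ be the set of monomials in these
variables in which every exponent lies in $[E_j]$. Here $E_j$ is the largest
integer with
\begin{equation}\label{eq-frame}
(G+m-1)(E_j+1)^{D_j}\le n_0.
\end{equation}
For a monomial $\xi$, let $\hat\xi(t)$ be its value at the quantized channels
of slot $t$. In slot $t$, antenna $a\in[m]$ sends
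\[
\sum_{j=1}^J\sqrt{P_j}\sum_{g=1}^G\ \sum_{\xi\in\mathcal M_{j,g}}
\hat\xi(t)\,s_{j,g,a,\xi}.
\]
The code symbols $s_{j,g,a,\xi}$ stay fixed during the frame, so the input in
slot $t$ needs only the feedback of slot $t$. Layer $j$ carries $GmE_j^{D_j}$
symbols per frame.

\emph{Decoding.} We show by induction on $j$ that each sub-message of layer $j$
is decoded by all members of its label. Consider a frame in which
$k\in K_{j,g}$ and the channels of mobile $k$ are regular. Since
$k\in S_{j-1}$, this mobile belongs to \emph{every} label of layers
$1,\dots,j-1$ in the frame. It can therefore remove those layers. After
dividing by $\sqrt{P_j}$, it holds
\begin{equation}\label{eq-aligned}
\sum_{g'=1}^G\sum_{a=1}^m\sum_{\xi\in\mathcal M_{j,g'}}
\hat\gamma_{k,a}(t)\,\hat\xi(t)\,s_{j,g',a,\xi}+\varepsilon_t,
\qquad t\in[n_0].
\end{equation}
The term $\varepsilon_t$ contains the quantization error, the lower layers and
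the noise. Its variance is $O(P^{-\tau})$, by (\ref{eq-quant}) and $J\tau\le1$.

For $g'=g$, the $mE_j^{D_j}$ monomials $\gamma_{k,a}\xi$ are distinct, because
$\xi$ contains no variable of mobile $k$. Each of them contains all variables
of all the other groups. For each $g'\ne g$, the monomials $\gamma_{k,a}\xi$
involve only the $D_j$ variables of $\mathcal M_{j,g'}$, with exponents in
$[E_j+1]$. There are at most $(E_j+1)^{D_j}$ of them. They contain no variable
of the group $K_{j,g'}$, so they differ from the desired monomials.

By (\ref{eq-frame}), at most $n_0$ distinct monomials appear in
(\ref{eq-aligned}). We can thus write (\ref{eq-aligned}) as
$\hat{\mathbf V}\bm\sigma+\bm\varepsilon$, where $\hat{\mathbf V}$ has one
column for each monomial and every desired symbol is a separate entry of
$\bm\sigma$. Let $\mathbf V$ be the same matrix formed from the unquantized
ratios. Distinct monomials are linearly independent functions, and different
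rows involve different variables. A maximal minor of $\mathbf V$ is therefore a
nonzero polynomial. The ratios have a joint density, so $\mathbf V$ has full
column rank almost surely.

The mobile uses the frame if its channels are regular and the least singular
value of $\hat{\mathbf V}$ is at least $1/A$. By (\ref{eq-quant}), the
probability of this tends to one as $P\to\infty$ and then $A\to\infty$. The
pseudo-inverse of $\hat{\mathbf V}$ yields every symbol of stream $g$ with
error variance $O(P^{-\tau})$. By Lemma \ref{lem-decode}, all members of a
label decode its sub-message at multiplexing gain $\tau\lambda/(\lambda+1)$ per
code symbol. This completes the induction.

Finally let $n_0\to\infty$. Then $E_j^{D_j}/n_0\to1/(G+m-1)$ for each $j$, so
the total per slot tends to
$\frac{\lambda}{\lambda+1}\frac{G}{G+m-1}\,mJ\tau$. Since
$mJ\tau\ge\min\{m,J\alpha\}$, the lemma follows.
\end{IEEEproof}

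\section{Throughput Analysis}\label{sec-analysis}

We first state a general upper bound. We then compare it with the two schemes
at low, general and high feedback rates.

\subsection{Preliminary Calculations}

A \emph{marking rule} assigns to each ordering of $[M]$ a set $T\subseteq[M]$
of marked elements, possibly at random. For $r\in[M]$, let $N_r$ be the number
of elements of $[r]$ that are not preceded by a marked element of $[r]$.
Expectations are over a uniformly random ordering and the randomness of the
rule.

\begin{lemma}\label{lem-converse}
Suppose that some marking rule has $E|T|\le b$ and $E[N_r]\le\nu\le M$ for all
$r$. Then for all $P>0$ and $B\ge0$,
\[
\Csum(P,B)\le\nu\log(1+P)+bB+(3M+1)\log\log(4+P)+c_M,
\]
where $c_M$ depends only on $M$.
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app-converse}.
\end{IEEEproof}

Informally, every code assigns to each mobile, in each slot, a resolution at
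which that mobile reads its signal. The set $[r]$ stands for the $r$ mobiles
with the finest resolutions. We count codewords by revealing the messages in
random order. Marking a mobile costs $B$ bits and reveals the whole input
vector to that mobile's resolution. Later mobiles then pay only for finer
resolutions. Three rules will be used.

\begin{lemma}\label{lem-rules}
Lemma \ref{lem-converse} applies with each of the following pairs $(\nu,b)$:
\[
\text{(a) }\left(1,\ H_M-\tfrac12\right);\qquad
\text{(b) }\left(M^{1/(J+1)},\ J\right),\ J=0,1,2,\dots;\qquad
\text{(c) }\left(\frac M2,\ \frac{M}{2(M-1)}\right).
\]
\end{lemma}

\begin{IEEEproof}
(a) For each $r\ge2$, mark the earliest element of $[r]$. Then $N_r=1$ for
$r\ge2$, and $N_1=1$ trivially. Exactly one of the elements $1$ and $2$ is
marked. An element $r\ge3$ is marked if and only if it is the earliest in
$[r]$, which has probability $1/r$. Hence
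$E|T|=1+\sum_{r=3}^M1/r=H_M-\frac12$.

(b) Let $\nu=M^{1/(J+1)}$, and let $r_j=\lceil\nu^j\rceil$ for $j\in[J]$. Mark
the earliest element of each $[r_j]$, so that $|T|\le J$. If $r\le\nu$, then
$N_r\le\nu$. Otherwise there is a $j\in[J]$ with $\nu^j<r\le\nu^{j+1}$, and
then $r_j\le r$. Each element of $[r]\setminus[r_j]$ precedes all of $[r_j]$
with probability $1/(r_j+1)$. Thus
\[
E[N_r]\le1+\frac{r-r_j}{r_j+1}\le\frac r{r_j}\le\nu.
\]

(c) With probability $b=M/(2(M-1))$, mark the first element of the ordering.
Otherwise mark nothing. Then
\[
E[N_r]=r-b\,\frac rM\,(r-1)=r-\frac{r(r-1)}{2(M-1)}.
\]
This is nondecreasing for $r\in[M]$, and it equals $M/2$ at $r=M$.
\end{IEEEproof}

\subsection{Low Feedback Rates}

The first rule matches the nested scheme exactly.

\begin{theorem}\label{thm-low}
For all $M\ge2$, $P>0$ and $B\ge0$,
\[
\Csum(P,B)\le\log(1+P)+\left(H_M-\tfrac12\right)B
+(3M+1)\log\log(4+P)+c_M.
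\]
For $0\le\alpha\le1/(M-1)$, the optimal multiplexing gain is
\begin{equation}\label{eq-main}
\boxed{\,d_M(\alpha)=1+\left(H_M-\tfrac12\right)\alpha.\,}
\end{equation}
\end{theorem}

\begin{IEEEproof}
The upper bound follows from Lemmas \ref{lem-converse} and \ref{lem-rules}(a).
For $\alpha=0$, serving a single mobile achieves multiplexing gain one. For
$\alpha>0$, apply Lemma \ref{lem-nested} with $m=2$ and
$\tau_2=\dots=\tau_M=\alpha$. These exponents sum to $(M-1)\alpha\le1$, and the
resulting gain is $1+\alpha+\alpha\sum_{r=3}^M1/r$.
\end{IEEEproof}

In this range it is optimal to use only two antennas, and to let each mobile
spend all of its bits on a single complex ratio.

\subsection{General Feedback Rates}

The second rule matches the aligned scheme. Recall the function $\Phi_M$ from
(\ref{eq-phi}).

\begin{theorem}\label{thm-general}
For all $M\ge2$ and $\alpha>0$,
\[
\tfrac1{12}\,\Phi_M(\alpha)\le d_M(\alpha)\le\Phi_M(\alpha).
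\]
Moreover, as $M\to\infty$,
\begin{align}
d_M(\alpha)&=(1+o(1))\,\frac{\alpha\ln M}{\ln\ln M}
&&\text{for fixed }\alpha>0,\label{eq-fixed}\\
d_M(M^\beta)&=(1+o(1))\,\lfloor1/\beta\rfloor\,M^\beta
&&\text{for fixed }\beta\in(0,1)\text{ with }1/\beta\notin\mathbb Z.
\label{eq-poly}
\end{align}
\end{theorem}

\begin{IEEEproof}
The bound $d_M\le\Phi_M$ follows from Lemmas \ref{lem-converse} and
\ref{lem-rules}(b). For the lower bound we claim that, for every $J\ge1$,
\begin{equation}\label{eq-six}
d_M(\alpha)\ge\tfrac16\min\{M^{1/J},J\alpha\}.
\end{equation}
If $M^{1/J}\le6$, this follows from $d_M\ge1$. Otherwise apply Lemma
\ref{lem-aligned} with $\lambda=1$ and
$G=m=\lfloor M^{1/J}\rfloor-1\ge\frac23M^{1/J}$. It gives
$d_M\ge\frac14\min\{m,J\alpha\}$, which implies (\ref{eq-six}).

Let $J_0$ be the largest $J\ge1$ with $J\alpha\le M^{1/J}$, or zero if there is
none. Then $d_M\ge J_0\alpha/6$, trivially if $J_0=0$ and by (\ref{eq-six})
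otherwise. Taking $J=J_0+1$ in (\ref{eq-six}) gives $d_M\ge M^{1/(J_0+1)}/6$.
Adding these two bounds gives $12\,d_M\ge\Phi_M$.

For the asymptotic statements, fix $\lambda$ and take $G=\lambda m$ in Lemma
\ref{lem-aligned}. Then
\begin{equation}\label{eq-efficient}
d_M(\alpha)\ge\left(\frac\lambda{\lambda+1}\right)^2J\alpha
\qquad\text{if } m\ge\max\{2,J\alpha\}\text{ and }(1+\lambda^2m)^J\le M.
\end{equation}

For (\ref{eq-fixed}), choose $m=\lceil\alpha\ln M\rceil$ and
$J=\lfloor\ln M/\ln(1+\lambda^2m)\rfloor$. The conditions in
(\ref{eq-efficient}) hold for large $M$, and $J\sim\ln M/\ln\ln M$. Since
$\lambda$ is arbitrary, the lower bound follows. For the upper bound, let
$R=\ln M/(\ln\ln M)^2$ and take $J=\lfloor\ln M/\ln R\rfloor$ in
(\ref{eq-phi}). This gives
\[
\Phi_M(\alpha)\le\frac{\alpha\ln M}{\ln R}+R
=(1+o(1))\frac{\alpha\ln M}{\ln\ln M}.
\]

For (\ref{eq-poly}), let $\alpha=M^\beta$, $J=\lfloor1/\beta\rfloor$ and
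$m=\lceil J\alpha\rceil$. Since $J\beta<1$, (\ref{eq-efficient}) applies for
every fixed $\lambda$ and all large $M$. Since $1/(J+1)<\beta$, we also have
$\Phi_M(\alpha)\le J\alpha+o(\alpha)$.
\end{IEEEproof}

\subsection{Full Multiplexing Gain}

In view of these gains, one might hope to reach the multiplexing gain $M$ with
fewer than $(M-1)\log P$ bits. The third rule shows that the slope $M-1$ cannot
be lowered.

\begin{theorem}\label{thm-full}
For $0\le\alpha\le M-1$,
\[
1+\alpha\le d_M(\alpha)\le\frac M2\left(1+\frac{\alpha}{M-1}\right),
\]
and the first inequality is strict for $0<\alpha<M-2$. In particular,
$d_M(\alpha)=M$ if and only if $\alpha\ge M-1$. Any system with throughput
$M\log P-O(1)$ must use $B\ge(M-1)\log P-O(\log\log P)$.
\end{theorem}

\begin{IEEEproof}
The upper bound and the last statement follow from Lemmas \ref{lem-converse}
and \ref{lem-rules}(c). Lemma \ref{lem-rules}(b) with $J=0$ gives $d_M\le M$
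for every $\alpha$. For $\alpha>0$, Lemma \ref{lem-nested} with $m=M$ and
$\tau_M=\alpha/(M-1)$ gives $d_M\ge1+\alpha$. If $0<\alpha<M-2$, take instead
\[
m=M-1,\qquad\tau_{M-1}=\frac\alpha{M-2},\qquad
\tau_M=\min\{\alpha,1-\tau_{M-1}\}>0.
\]
This gives $d_M\ge1+\alpha+\tau_M/M$.
\end{IEEEproof}

\subsection{More Mobiles than Antennas}

Our schemes leave antennas unused, so they also apply to an AP with few
antennas and $K$ mobiles.

\begin{corollary}\label{cor-over}
With two antennas, $K\ge2$ mobiles and $\alpha\le1/(K-1)$, the optimal
multiplexing gain is $1+(H_K-\frac12)\alpha$. With $m\ge2$ antennas and any
fixed $\alpha>0$, the optimal multiplexing gain tends to $m$ as $K\to\infty$.
\end{corollary}

\begin{IEEEproof}
The scheme in Theorem \ref{thm-low} uses two antennas, and a two-antenna code
is a $K$-antenna code in which the other antennas are silent. This proves the
first claim. For the second, take $J=\lceil m/\alpha\rceil$ and let $G$ and
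$\lambda$ grow in Lemma \ref{lem-aligned}. The gain cannot exceed $m$ even with
perfect CSIT \cite{CS}.
\end{IEEEproof}

The limit $P\to\infty$ is taken for fixed $K$, so this is not an effect of
multi-user diversity.

\section{Performance Comparison}\label{sec-comparison}

Table \ref{tab-compare} evaluates (\ref{eq-main}) at $\alpha=1/(M-1)$, next to
the earlier results. Within the range of Theorem \ref{thm-low}, rate splitting
needs $H_M-\frac12$ times as many feedback bits as the optimal scheme for the
same multiplexing gain. This factor is $1.33$ for $M=3$, $1.58$ for $M=4$ and
$2.22$ for $M=8$.

\begin{table}[ht]
\centering
\caption{Multiplexing gain at $\alpha=1/(M-1)$}
\label{tab-compare}
\begin{tabular}{c|cccc}
$M$ & Zero-forcing \cite{Jindal} & Rate splitting \cite{JC} &
Optimum (Theorem \ref{thm-low}) & Upper bound from \cite{DJ}\\ \hline
3 & 0.750 & 1.500 & 1.667 & 2\\
4 & 0.444 & 1.333 & 1.528 & 2\\
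8 & 0.163 & 1.143 & 1.317 & 2
\end{tabular}
\end{table}

The difference grows without bound in large systems. At $\alpha=1$, the gain of
zero-forcing tends to one and that of rate splitting equals two, while the
earlier upper bound equals $M$. By Theorem \ref{thm-general}, the optimum is
asymptotic to $\ln M/\ln\ln M$. These comparisons concern the high SNR limit
only. The aligned scheme in particular needs very long frames and very high
SNR, and it is not proposed as a practical design.

\section{Conclusions}\label{sec-conclusions}

With three or more mobiles, a limited feedback budget can be used more
efficiently than by quantizing the whole channel direction and applying rate
splitting. It is better to describe a few coefficients accurately and to let
different mobiles stop decoding at different power levels. This approach is
exactly optimal in multiplexing gain at low feedback rates, and optimal within
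a constant factor at all rates. It does not lower the feedback slope needed for
the full multiplexing gain.

Several questions remain. The exact value of $d_M(\alpha)$ is unknown for
$1/(M-1)<\alpha<M-1$. In particular, we do not know whether $1+\alpha$ is
optimal for $M-2\le\alpha<M-1$. Our upper bounds do not cover fading blocks
longer than one symbol, or feedback that depends on past channels or outputs.
It would also be useful to know how much of the gain of the nested scheme
survives at moderate SNR.

\appendices

\section{A Kernel Estimate}\label{app-kernel}

In both appendices, $c$ denotes a constant that depends only on $M$ and may
change from line to line. Let $\mu_0$ be the law $\mathcal{CN}(0,\mathbf I_M)$,
and let $\varphi(z)=e^{-|z|^2}/\pi$ be the noise density.

Fix a real Schwartz function $\vartheta$ on $\CC=\mathbb R^2$ whose Fourier
transform equals one near the origin. Put
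$\vartheta_s(z)=4^{-s}\vartheta(2^{-s}z)$. Define $\Lambda_0=\varphi$, and
$\Lambda_s=\varphi*\vartheta_s$ for integers $s\ge1$. Let $\delta=2^s$, and let
$\psi$ be either $\Lambda_s$ or $\Lambda_s-\Lambda_{s+1}$. From
$1+|z|/\delta\le(1+|z-\zeta|/\delta)(1+|\zeta|)$ and the decay of $\vartheta$
and $\varphi$, we obtain, uniformly in $s\ge0$,
\begin{equation}\label{eq-decay}
|\psi(z)|\le c\,\delta^{-2}(1+|z|/\delta)^{-2M-8}.
\end{equation}
The Fourier transform of $\Lambda_s-\Lambda_{s+1}$ vanishes near the origin.
Hence this function integrates to zero against every polynomial on
$\mathbb R^2$.

\begin{lemma}\label{lem-kernel}
Let $U\ge\delta$ and $\|\bx\|,\|\bx'\|\le\sqrt M\,U$. For a probability measure
$\mu$ on $\CC^M$, define
\[
K_\mu(\bx,\bx')=\iint\psi(y-\bh^\dagger\bx)\,\psi(y-\bh^\dagger\bx')
\left(1+\frac{|y|^2}{U^2}\right)^2dy\,\mu(d\bh).
\]
Then
\begin{equation}\label{eq-k1}
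|K_\mu(\bx,\bx')|\le c\,\delta^{-2}\int(1+\|\bh\|^4)\,\mu(d\bh).
\end{equation}
If $\psi=\Lambda_s-\Lambda_{s+1}$, then also
\begin{equation}\label{eq-k2}
|K_{\mu_0}(\bx,\bx')|\le c\,\delta^{-2}
\left(1+\|\bx-\bx'\|/\delta\right)^{-2M-1}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
By the Cauchy--Schwarz inequality, it suffices to prove (\ref{eq-k1}) for
$\bx=\bx'$. Substitute $y=z+\bh^\dagger\bx$. The weight is then at most
$c(1+|z|/\delta)^4(1+\|\bh\|^4)$, and (\ref{eq-decay}) gives the bound.

Let $\Delta=\|\bx-\bx'\|$. If $\Delta\le\delta$, then (\ref{eq-k2}) follows
from (\ref{eq-k1}), so assume $\Delta>\delta$. Under $\mu_0$, the variable
$D=\bh^\dagger(\bx-\bx')$ has law $\mathcal{CN}(0,\Delta^2)$. Splitting $\bx$
into components parallel and orthogonal to $\bx-\bx'$ gives
\[
\bh^\dagger\bx=\beta D/\Delta+D'.
\]
Here $|\beta|\le\sqrt M\,U$, and $D'$ is a centered Gaussian variable,
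independent of $D$, with variance at most $MU^2$. Consequently
\[
E\left[\left.\left(1+|z+\bh^\dagger\bx|^2/U^2\right)^2\,\right|\,D\right]
=Q(z/U,\,D/\Delta),
\]
where $Q$ is a polynomial of degree at most four in the real and imaginary
parts of its arguments, with coefficients bounded by $c$. Put
$\Theta_z(\zeta)=Q(z/U,\zeta)\varphi(\zeta)$. Then
\[
K_{\mu_0}(\bx,\bx')=\Delta^{-2}\int\psi(z)
\int\psi(z+D)\,\Theta_z(D/\Delta)\,dD\,dz.
\]

All derivatives of $\Theta_z$ of order $2M-1$ are bounded on $\CC$ by
$c(1+|z|/\delta)^4$. Expand $D\mapsto\Theta_z(D/\Delta)$ about $D=-z$ to degree
$2M-2$. The Taylor polynomial contributes zero to the inner integral, and the
remainder is at most $c(1+|z|/\delta)^4(|z+D|/\Delta)^{2M-1}$. By
(\ref{eq-decay}),
\[
|K_{\mu_0}(\bx,\bx')|\le c\,\Delta^{-2}(\delta/\Delta)^{2M-1}
=c\,\delta^{-2}(\delta/\Delta)^{2M+1}.
\]
This proves (\ref{eq-k2}).
\end{IEEEproof}

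\section{Proof of Lemma \ref{lem-converse}}\label{app-converse}

Take any quantizers and any code of length $n$ for which the probability that
some mobile errs is at most $1/32$. Let $\cW$ be the set of message tuples
$w=(w_1,\dots,w_M)$. We bound $|\cW|$. The argument remains valid if the AP
knows all indices in advance and every mobile knows all channels.

\subsection{Fixing the Feedback}

Condition on $\omega$ and on all the indices $f_{k,t}$. The message tuple is
still uniform and independent of the channels and noises, and it determines the
codeword $(\bx_t(w))_{t\le n}$. The channels are still independent of one
another. The conditional law $\mu_{k,t}$ of $\bh_{k,t}$ satisfies
$\mu_{k,t}\le\mu_0/p_{k,t}$, where $p_{k,t}$ is the $\mu_0$-measure of the
reported cell. There are at most $2^B$ cells, so $E[1/p_{k,t}]\le2^B$. Thus
\[
\kappa_{k,t}\triangleq\frac{2^{-B}}{p_{k,t}}
+\int(1+\|\bh\|^4)\,\mu_{k,t}(d\bh)
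\]
has expectation at most $c$.

By three applications of Markov's inequality, there is a realization of
$\omega$ and the indices for which the conditional error probability is at most
$1/8$, the conditional mean energy is at most $4nP$, and
$\sum_{k,t}\kappa_{k,t}\le cn$. Fix such a realization. By the definition of
$\kappa_{k,t}$ and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq-kappa}
\mu_{k,t}\le2^B\kappa_{k,t}\,\mu_0,\qquad
\prod_{t=1}^n\kappa_{k,t}\le c^n\quad\text{for every }k.
\end{equation}
By Markov's inequality again, at least half of the tuples $w$ have error
probability at most $1/2$ and energy $\sum_t\|\bx_t(w)\|^2\le16nP$. Call this
set $\cW_0$.

Let $\mu_k=\prod_t\mu_{k,t}$. Let $g_{k,v}(\bh,y)$ be the probability that
mobile $k$ outputs the message $v$ when its channel sequence is $\bh$ and its
output sequence is $y$. The channels of the other mobiles, if known, act only
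as independent randomness in this decision. We have $g_{k,v}\ge0$ and
$\sum_vg_{k,v}\le1$. For every $w\in\cW_0$ and every $k$,
\begin{equation}\label{eq-success}
\iint g_{k,w_k}(\bh,y)\prod_{t=1}^n
\varphi\big(y_t-\bh_t^\dagger\bx_t(w)\big)\,dy\,\mu_k(d\bh)\ge\frac12.
\end{equation}

\subsection{Assigning Resolutions}

For $w\in\cW_0$, let $\ell_t$ be the least nonnegative integer with
$2\|\bx_t(w)\|\le2^{\ell_t}$. Then $4^{\ell_t}\le1+16\|\bx_t(w)\|^2$, and
concavity of the logarithm gives
\begin{equation}\label{eq-ell}
\sum_t2\ell_t\le n\log(1+256P).
\end{equation}
Put $L=1+\log(1+256P)$, so that $\sum_t(\ell_t+1)\le nL$. There are at most
$\binom{\lfloor nL\rfloor}{n}\le(eL)^n$ possible sequences $(\ell_t)$, and each
satisfies $\prod_t(\ell_t+1)\le L^n$.

Define $\psi_{t,s}=\Lambda_s-\Lambda_{s+1}$ for $0\le s<\ell_t$, and
$\psi_{t,\ell_t}=\Lambda_{\ell_t}$. Then
$\varphi=\sum_{s=0}^{\ell_t}\psi_{t,s}$. Inserting this in every factor of
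(\ref{eq-success}) produces at most $L^n$ real terms. One of them is at least
$1/(2L^n)$. Hence, for each $k$, there are integers $0\le s_{k,t}\le\ell_t$
such that
\begin{equation}\label{eq-piece}
\iint g_{k,w_k}\,\Psi_{k,w}\,dy\,d\mu_k\ge\frac1{2L^n},\qquad
\Psi_{k,w}(\bh,y)\triangleq\prod_{t=1}^n
\psi_{t,s_{k,t}}\big(y_t-\bh_t^\dagger\bx_t(w)\big).
\end{equation}
So far the $\ell_t$ and $s_{k,t}$ depend on $w$. By the pigeonhole principle
they are all constant on a set $\cW_1\subseteq\cW_0$ with
\begin{equation}\label{eq-pigeon}
|\cW_1|\ge\frac{|\cW|}{2(eL)^nL^{Mn}}.
\end{equation}
Note that (\ref{eq-piece}) holds for each $w\in\cW_1$ separately. It therefore
remains available on every subset of $\cW_1$.

\subsection{Counting for One Mobile}

Partition $\CC^M=\mathbb R^{2M}$ into a grid of cubes of side $2^s$, and let
$\langle\bx\rangle_s$ be the cube that contains $\bx$.

\begin{lemma}\label{lem-count}
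Fix a mobile $k$, integers $0\le u_t\le\ell_t$, and a set
$\cT\subseteq\{t:s_{k,t}<u_t\}$. Let $\cW'\subseteq\cW_1$ be such that, for
each $t$, all the points $\bx_t(w)$ with $w\in\cW'$ lie in one cube of side
$2^{u_t}$. Then the number of values taken on $\cW'$ by
\begin{equation}\label{eq-record}
\Big(w_k,\ \big(\langle\bx_t(w)\rangle_{s_{k,t}}\big)_{t\in\cT}\Big)
\end{equation}
is at most $c^nL^{2n}\,2^{B|\cT|}\prod_t4^{(u_t-s_{k,t})^+}$.
\end{lemma}

\begin{IEEEproof}
Let $\cE\subseteq\cW'$ contain one representative for each value of
(\ref{eq-record}), and let $\cE_v=\{w\in\cE:w_k=v\}$. Put
$\delta_t=2^{s_{k,t}}$ and $U_t=\max\{2^{u_t},\delta_t\}$. Let $\bx_t^\circ$ be
the center of the given cube in slot $t$. Define
\[
F_v=\sum_{w\in\cE_v}\Psi_{k,w},\qquad
\eta(\bh,y)=\prod_{t=1}^n
\left(1+\frac{|y_t-\bh_t^\dagger\bx_t^\circ|^2}{U_t^2}\right)^2.
\]
Sum (\ref{eq-piece}) over $\cE$ and apply the Cauchy--Schwarz inequality:
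\begin{equation}\label{eq-cs}
\frac{|\cE|^2}{4L^{2n}}\le
\left(\sum_v\iint\frac{g_{k,v}^2}{\eta}\,dy\,d\mu_k\right)
\left(\sum_v\iint F_v^2\,\eta\,dy\,d\mu_k\right).
\end{equation}
Since $\sum_vg_{k,v}^2\le1$ and $\int\eta^{-1}dy=\prod_t\pi U_t^2$, the first
factor is at most $\prod_t\pi U_t^2$.

The integrand of the second factor is nonnegative. By (\ref{eq-kappa}), we may
therefore bound it by replacing $\mu_{k,t}$ with $2^B\kappa_{k,t}\mu_0$ for
each $t\in\cT$. After this replacement, expand $F_v^2$ into a sum over pairs
$w,w'\in\cE_v$. Each term is a product over $t$ of kernels from Lemma
\ref{lem-kernel}, evaluated at $\bx_t(w)-\bx_t^\circ$ and
$\bx_t(w')-\bx_t^\circ$. These two vectors have norm at most $\sqrt M\,U_t$.

For $t\notin\cT$ we use (\ref{eq-k1}). For $t\in\cT$ we have $s_{k,t}<\ell_t$,
so (\ref{eq-k2}) applies. Together with (\ref{eq-kappa}), this bounds the
second factor by
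\[
c^n\,2^{B|\cT|}\Big(\prod_t\delta_t^{-2}\Big)
\sum_v\sum_{w,w'\in\cE_v}\ \prod_{t\in\cT}
\left(1+\frac{\|\bx_t(w)-\bx_t(w')\|}{\delta_t}\right)^{-2M-1}.
\]
Distinct elements $w'$ of $\cE_v$ have distinct sequences of cubes on $\cT$,
and the series $\sum_{\mathbf j\in\mathbb Z^{2M}}(1+\|\mathbf j\|)^{-2M-1}$
converges. For fixed $w$, the sum over $w'$ is therefore at most $c^{|\cT|}$.
The second factor is thus at most
$c^n2^{B|\cT|}|\cE|\prod_t\delta_t^{-2}$. Substituting in (\ref{eq-cs}) gives
\[
|\cE|\le c^nL^{2n}\,2^{B|\cT|}\prod_t(U_t/\delta_t)^2,
\]
and $(U_t/\delta_t)^2=4^{(u_t-s_{k,t})^+}$.
\end{IEEEproof}

\subsection{Revealing the Messages in Random Order}

Fix an ordering of the mobiles and, for each slot, a set $T_t$ of marked
mobiles. Define
\begin{align*}
u_{k,t}&=\min\big(\{\ell_t\}\cup\{s_{j,t}:j\in T_t,\ j\text{ precedes }k\}\big),\\
\cT_k&=\{t:k\in T_t,\ s_{k,t}<u_{k,t}\}.
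\end{align*}
Partition $\cW_1$ in $M$ steps, following the ordering. In the step of mobile
$k$, split each current class according to the value of (\ref{eq-record}) with
$\cT=\cT_k$.

Before this step, the points $\bx_t(w)$ of any one class lie in a single cube
of side $2^{u_{k,t}}$. If $u_{k,t}=\ell_t$, this holds by the definition of
$\ell_t$. Otherwise the earliest marked mobile $j$ that attains the minimum has
$t\in\cT_j$, so the cube was fixed in the step of mobile $j$. Lemma
\ref{lem-count} therefore bounds the number of parts of each class. After the
last step every $w_k$ has been fixed, so all classes are singletons. Hence
\begin{equation}\label{eq-chain}
\log|\cW_1|\le\sum_{t=1}^n\left[B|T_t|+\sum_{k=1}^M2(u_{k,t}-s_{k,t})^+\right]
+2Mn\log L+cn.
\end{equation}

Now choose the ordering uniformly at random. Consider a slot $t$. Renumber the
mobiles, in a way that does not depend on the ordering, so that
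$s_{1,t}\le\dots\le s_{M,t}$, and set $s_{M+1,t}=\ell_t$. The ordering is still
uniform in this numbering. Let $T_t$ be the set that the marking rule assigns
to it.

Let $j$ be the smallest marked number that precedes $k$ in the ordering, or
$M+1$ if there is none. Then $u_{k,t}=s_{j,t}$, and
\[
(u_{k,t}-s_{k,t})^+=\sum_{r:\,k\le r<j}(s_{r+1,t}-s_{r,t}).
\]
The condition $k\le r<j$ says precisely that $k$ is counted by $N_r$. Therefore
\[
E\sum_{k=1}^M2(u_{k,t}-s_{k,t})^+
=2\sum_{r=1}^M(s_{r+1,t}-s_{r,t})\,E[N_r]\le2\nu\ell_t.
\]
We also have $E|T_t|\le b$. Take expectations in (\ref{eq-chain}), and use
(\ref{eq-ell}) and (\ref{eq-pigeon}):
\[
\frac1n\log|\cW|\le\nu\log(1+256P)+bB+(3M+1)\log L+c.
\]
Since $\nu\le M$ and $L\le6\log(4+P)$, this proves Lemma \ref{lem-converse}.

\end{document}
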